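\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{definition}{\begin{trivlist}
\item[\hskip \labelsep {\bfseries Definition}]}{\end{trivlist}}
\newenvironment{remark}{\begin{trivlist}
\item[\hskip \labelsep {\bfseries Remark}]}{\end{trivlist}}
\newenvironment{proof}{\begin{trivlist}
\item[\hskip \labelsep {\bfseries Proof.}]}{\hfill$\Box$\end{trivlist}}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\B}{\widehat{\mathbf{B}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\tw}{\widehat{\theta}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\ot}{\otimes}

\title{A short proof of the presentation of right-angled Soergel categories}
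\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Libedinsky described the tensor category of Soergel bimodules of a right-angled Coxeter group by generators and relations. We give a short, self-contained proof of his theorem, which needs no normal form, no light leaves and no formula for the ranks of the morphism spaces.
\end{abstract}

\section{Introduction}

In 1992 \cite{S1}, Soergel introduced a tensor category $\mathbf{B}$ of bimodules over a polynomial ring whose split Grothendieck ring is the Hecke algebra of a Coxeter system $(W,\Ss)$. The general theory is in \cite{S3}. This category has become a basic tool of Kazhdan--Lusztig theory; it is, for instance, the setting of the proof of the positivity conjecture in \cite{EWH}.

In 2008 \cite{RA}, Libedinsky presented $\mathbf{B}$ by generators and relations when $W$ is right-angled, that is, when $m(s,r)\in\{2,\infty\}$ for all $s\neq r$ in $\Ss$. His proof starts from the light leaves basis of the spaces of bimodule morphisms \cite{L}, which depends on Soergel's formula for their ranks \cite{S3}. It then rewrites an arbitrary expression in the generators as a combination of light leaves. The rewriting has five stages and involves about a dozen numerical invariants.

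Presentations were later found by Elias and Khovanov for symmetric groups \cite{EK}, by Elias for dihedral groups \cite{E}, and by Elias and Williamson in general \cite{EW}. The proof in \cite{EW} has the same two parts: a basis theorem for bimodules, and a long graphical induction showing that the corresponding diagrams span. Abe \cite{A} gave a direct proof of the first part, under weaker hypotheses. For the second part, recent papers such as \cite{Ha} and \cite{Sa} follow \cite[\S 7]{EW}.

In this paper we prove Libedinsky's theorem without constructing a basis on either side. There are two ideas. The first is to let one of the two outputs of the comultiplication cross an arbitrary word of commuting letters. This larger family of morphisms can be pushed through the length non-increasing generators one at a time, so expressions never have to be put in order. The second is to prove a stronger statement, about morphisms modulo those that begin by deleting a letter of a reduced prefix. This statement follows from a diagram chase, which gives fullness and faithfulness together. The only theorem that we quote is the Matsumoto--Tits theorem on reduced words.

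Several ingredients come from earlier work. The reduction by adjunction, the statement of proposition \ref{elim}, and the plan of proving it by pushing $p$, $\epsilon$ and $x$ through an expression are in \cite{RA}, where the expression is first put in a normal form. The negative-positive decompositions of \cite[\S 7]{EW} play a similar role. The identities of section \ref{relations} are familiar from \cite{RA} and \cite{EK}. The exact sequence of lemma \ref{K} underlies Soergel's standard filtrations \cite{S3}. The two cases of our last induction are those of the construction of light leaves \cite{L}, and working modulo dots is close to working modulo lower terms in \cite{EW}. Our argument uses the invertibility of the braid morphisms, and we make no claim beyond the right-angled case.

Sections \ref{prelim} and \ref{category} contain the definitions and the statement of theorem \ref{main}. Section \ref{summary} outlines the proof, which occupies sections \ref{relations} to \ref{conclusion}.

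\section{Notations and preliminaries}\label{prelim}

\subsection{Basic definitions}\label{basic}

Let $(W,\Ss)$ be a right-angled Coxeter system with $\Ss$ finite. A \emph{word} is a finite sequence of elements of $\Ss$, and $\emptyset$ is the empty word. Two letters $s,r$ are \emph{distant} if $m(s,r)=2$; in particular $s\ne r$. Two words are distant if each letter of one is distant from each letter of the other.

For right-angled groups the Matsumoto--Tits theorem \cite[thm.~3.3.1]{BB} says that two reduced words for the same element are related by a sequence of exchanges of adjacent distant letters. Hence, if $u$ is reduced and $us$ is not, such exchanges transform $u$ into a reduced word ending in $s$.

Let $k$ be a field of characteristic different from $2$. Let $V$ be a faithful finite dimensional representation of $W$ over $k$ in which the fixed space of each $s\in\Ss$ is a hyperplane. This includes the reflection faithful representations used in \cite{RA}, and the geometric representation over $\mathbb{R}$.

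Let $R$ be the symmetric algebra of $V^*$, and let $\hx_s\in V^*$ be an equation of the hyperplane of $s$. Then $s(\hx_s)=-\hx_s$ and $R=R^s\oplus\hx_sR^s$. Explicitly, $a=\widehat{P}_s(a)+\hx_s\partial_s(a)$, where
$$\widehat{P}_s(a)=\frac{a+s(a)}{2},\qquad \partial_s(a)=\frac{a-s(a)}{2\hx_s}.$$
For $s,t\in\Ss$ put $\mu_{st}=\partial_s(\hx_t)\in k$. Since $\widehat{P}_s(\hx_t)=\hx_t-\mu_{st}\hx_s$, we may fix scalars $\lambda^r_{st}$ with $\widehat{P}_s(\hx_t)=\sum_{r\in\Ss}\lambda_{st}^r\hx_r$. Any choice will do.

We write the tensor product over $R$ of two $(R,R)$-bimodules by juxtaposition. Put $\tw_s=R\ot_{R^s}R$ and, for a word $w=s_1\cdots s_n$,
$$\tw_w=\tw_{s_1}\cdots\tw_{s_n}=R\ot_{R^{s_1}}R\ot\cdots\ot_{R^{s_n}}R,\qquad \tw_\emptyset=R.$$

\begin{definition}
$\B$ is the category of finite direct sums of the bimodules $\tw_w$, with all bimodule morphisms. Soergel's category $\mathbf{B}$ is obtained from it by adding direct summands.
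\end{definition}

\subsection{Some morphisms}\label{morphisms}

For $s\in\Ss$ there are three bimodule morphisms
$$\begin{array}{ll}
\widehat{m}_s:\tw_s\to R, & a\ot b\mapsto ab,\\[2pt]
\widehat{j}_s:\tw_{ss}\to\tw_s, & a\ot b\ot c\mapsto a\,\partial_s(b)\ot c,\\[2pt]
\widehat{\alpha}_s:R\to\tw_{ss},\quad & 1\mapsto \hx_s\ot1\ot1+1\ot1\ot\hx_s.
\end{array}$$
The last one is well defined because the image of $1$ commutes with $R^s$ and with $\hx_s$.

Let $J\subseteq\Ss$ consist of pairwise distant letters. Its elements are diagonal in a common basis of $V^*$. Each one changes the sign of exactly one basis vector, and these vectors are distinct because $V$ is faithful. So $R=R_0\ot_k\bigotimes_{s\in J}k[\hx_s]$, where each $s\in J$ acts only on its own factor. If $w$ is a word in $J$ in which $s$ occurs $n_s$ times, it follows that
\begin{equation}\label{factor}
\tw_w=R_0\ot_k\bigotimes_{s\in J}b_s^{\,n_s},\qquad b_s=k[\hx_s]\ot_{k[\hx_s^2]}k[\hx_s],
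\end{equation}
where the powers of $b_s$ are tensor powers over $k[\hx_s]$.

The right hand side does not depend on the order of the letters. For $s,r$ distant we thus get an isomorphism $\widehat{f}_{sr}:\tw_{sr}\to\tw_{rs}$. It sends the bimodule generator $1\ot1\ot1$ to $1\ot1\ot1$, so it is given by
\begin{equation}\label{fhat}
a\ot b\ot c\mapsto a\widehat{P}_s(b)\ot1\ot c+a\,\partial_s(b)\ot1\ot\hx_sc.
\end{equation}

\subsection{The bimodules $K_u$}

For each letter $s$ of a word $u=u'su''$ we have a morphism $1\ot\widehat{m}_s\ot1:\tw_u\to\tw_{u'u''}$. Let $K_u\subseteq\tw_u$ be the intersection of their kernels. In particular $K_\emptyset=R$.

\begin{lemma}\label{K}
Let $u,v$ be words and $s\in\Ss$.
\begin{itemize}
\item[(i)] We have $K_{us}=K_uK_s$, and $\widehat{m}_s$ induces an exact sequence
$$0\to K_{us}\tw_v\to K_u\tw_{sv}\to K_u\tw_v\to0.$$
\item[(ii)] The morphism $\widehat{j}_s$ restricts to an isomorphism $K_s\tw_s\to\tw_s$.
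\item[(iii)] If $u$ is reduced and not empty, then $\Hom(K_u,R)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\kappa_s=\hx_s\ot1-1\ot\hx_s$. The elements $1\ot1$ and $\kappa_s$ form a basis of $\tw_s$ both as a left and as a right module. So $K_s$ is free on $\kappa_s$ on both sides, and $0\to K_s\to\tw_s\to R\to0$ is exact. Tensoring with a free module is exact. Hence the kernels attached to the letters of $u$ intersect in $K_u\tw_s\subseteq\tw_{us}$, and the kernel of $1\ot\widehat{m}_s$ on this bimodule is $K_uK_s$. By induction all the $K_u$ are free on both sides, and (i) follows.

For (ii), $\widehat{j}_s$ sends $\kappa_s\ot(a\ot b)$ to $(\hx_s\partial_s(a)-\partial_s(\hx_sa))\ot b=-s(a)\ot b$.

For (iii), note that $\kappa_sa=s(a)\kappa_s$, as one checks for $a\in R^s$ and for $a=\hx_s$. By (i), $K_u$ is generated by an element $\kappa$ with $\kappa a=u(a)\kappa$. Its image $b$ under a morphism to $R$ satisfies $(a-u(a))b=0$ for all $a\in R$. As $u$ acts non-trivially on $R$, we get $b=0$.
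\end{proof}

\section{The tensor category $\T$}\label{category}

\subsection{Generators and relations}

We write composition by juxtaposition. The identity of $w$ is $1_w$, and subscripts are omitted when they are clear.

\begin{definition}
(\cite{RA}) Let $\T$ be the following strict $k$-linear tensor category. Its objects are the words and their formal finite direct sums, and the tensor product of words is concatenation. Its morphisms are generated by
$$m_s:s\to\emptyset,\qquad j_s:ss\to s,\qquad \alpha_s:\emptyset\to ss,\qquad f_{sr}:sr\to rs,$$
the last one for $s,r$ distant. Put
$$p_s=(1\ot j_s)(\alpha_s\ot1),\qquad \epsilon_s=(1\ot m_s)\alpha_s,\qquad x_s=\tfrac12m_s\epsilon_s,$$
and $P_s(x_t)=\sum_r\lambda^r_{st}x_r$. For each letter $s$ the relations are
\begin{enumerate}
\item $(m\ot1)\alpha=\epsilon$,
\item $(j\ot1)(1\ot\alpha)=p$,
\item $(1\ot mj)(\alpha\ot1)=1$,
\item $(mj\ot1)(1\ot\alpha)=1$,
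\item $j(1\ot j)=j(j\ot1)$,
\item $j\alpha=0$,
\item $1\ot m=m\ot1+j\ot x-x\ot j$.
\end{enumerate}
In the remaining relations $s$ and $r$ are distant. The letter $t$ is distant from both in \textbf{e}, and is arbitrary in \textbf{f} and \textbf{g}. Relation \textbf{g} is imposed for every $s$.
\begin{description}
\item[a)] $f_{sr}f_{rs}=1$,
\item[b)] $(m_r\ot1)f_{sr}=1\ot m_r$,
\item[c)] $(j_s\ot1)(1\ot f_{rs})=f_{rs}(1\ot j_s)(f_{sr}\ot1)$,
\item[d)] $(1\ot f_{sr})(\alpha_s\ot1)=(f_{rs}\ot1)(1\ot\alpha_s)$,
\item[e)] $(1\ot f_{sr})(f_{st}\ot1)(1\ot f_{rt})=(f_{rt}\ot1)(1\ot f_{st})(f_{sr}\ot1)$,
\item[f)] $f_{sr}(1_s\ot x_t\ot1_r)=P_s(x_t)\ot f_{sr}+\mu_{st}\,f_{sr}\ot x_s$,
\item[g)] $j_s(1_s\ot x_t\ot1_s)=\mu_{st}\,m_s\ot1_s+(P_s(x_t)-\mu_{st}x_s)\ot j_s$.
\end{description}
\end{definition}

\begin{remark}
The numbering is that of \cite{RA}. We have corrected evident misprints of the arXiv version in the direction of $j_s$ and in the subscripts of \textbf{f} and \textbf{g}.
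\end{remark}

\begin{lemma}\label{functor}
There is a tensor functor $\T\to\B$, written $\varphi\mapsto\widehat{\varphi}$, that sends $w$ to $\tw_w$ and the generators to the morphisms of section \ref{morphisms}. It sends $x_s$ to the multiplication by $\hx_s$.
\end{lemma}

\begin{proof}
We check the relations for bimodules. Both sides of 1 send $1$ to $\hx_s\ot1+1\ot\hx_s$, which also gives the last assertion. Both sides of 2 send $a\ot b$ to $a\ot1\ot b$, and 3 and 4 follow. Both sides of 5 send $a\ot b\ot c\ot d$ to $a\,\partial_s(b)\partial_s(c)\ot d$. Relation 6 holds because $\partial_s(1)=0$. Both sides of 7 send the generators $1\ot1\ot1$ and $1\ot\hx_s\ot1$ to $1\ot1$ and $1\ot\hx_s$.

In the description (\ref{factor}), every $\widehat{f}$ is the identity, while $\widehat{m}_s,\widehat{j}_s,\widehat{\alpha}_s$ act only on the factor indexed by $s$. This gives \textbf{a} to \textbf{e}. Relation \textbf{f} is (\ref{fhat}) with $b=\hx_t$. Relation \textbf{g} is the Leibniz rule $\partial_s(\hx_tb)=\mu_{st}b+s(\hx_t)\partial_s(b)$.
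\end{proof}

\subsection{The theorem}

Let $\A$ be the $k$-subalgebra generated by the $x_s$ in the commutative algebra $\End_\T(\emptyset)$. It acts on morphisms by $\varphi\cdot a=\varphi\ot a$, and composition is $\A$-bilinear. Lemma \ref{functor} gives a ring morphism $\A\to R$. The category $\T\ot_\A R$ has the objects of $\T$ and the morphism spaces $\Hom_\T(w,w')\ot_\A R$. If $R$ acts on bimodule morphisms by right multiplication, we obtain an $R$-linear functor
$$\mathfrak{F}:\T\ot_\A R\to\B,\qquad \varphi\cdot a\mapsto\widehat{\varphi}\cdot a.$$

\begin{theorem}[Libedinsky]\label{main}
The functor $\mathfrak{F}$ is an equivalence of $R$-linear tensor categories.
\end{theorem}

The tensor product of $\T\ot_\A R$ is left implicit in \cite{RA}. It extends that of $\T$, and is determined by the rules
$$\varphi\ot a=\varphi\cdot a,\qquad a\ot1_s=1_s\cdot s(a)+(\epsilon_sm_s)\cdot\partial_s(a)\qquad(a\in R).$$
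These rules hold in $\B$, as one sees by evaluating the second one on $1\ot1$. So, once $\mathfrak{F}$ is known to be fully faithful, the tensor product of $\B$ pulls back to one that obeys them, and $\mathfrak{F}$ is a tensor functor. We do not use this structure below. As $\mathfrak{F}$ is essentially surjective, it remains to prove that it is fully faithful.

\subsection{Reduction to morphisms with empty target}\label{reduction}

By relations 3 and 4, the maps
$$\varphi\mapsto(m_sj_s\ot1_{w'})(1_s\ot\varphi),\qquad \psi\mapsto(1_s\ot\psi)(\alpha_s\ot1_w)$$
are mutually inverse $\A$-linear bijections between $\Hom_\T(w,sw')$ and $\Hom_\T(sw,w')$. The same formulas give $R$-linear bijections in $\B$, compatible with $\mathfrak{F}$. We may therefore move all the letters of the target to the source. Put
$$H(w)=\Hom_\T(w,\emptyset)\ot_\A R.$$
It suffices to prove that $\mathfrak{F}:H(w)\to\Hom(\tw_w,R)$ is bijective for every word $w$.

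\section{A brief summary of the proof}\label{summary}

\begin{definition}
A \emph{step} is a morphism $1_u\ot\gamma\ot1_v$ of $\T$, where $\gamma$ is some $m_s$, $j_s$ or $f_{sr}$. A step with $\gamma=m_s$ is a \emph{dot} of its source, and one with $\gamma=f_{sr}$ is a \emph{crossing}. A morphism is \emph{descending} if it is a composite of steps, possibly of none.
\end{definition}

\begin{itemize}
\item \textit{Section \ref{relations}}: we record some direct consequences of the relations.
\item \textit{Section \ref{elimination}}: the descending morphisms span $\Hom_\T(w,\emptyset)$ over $\A$. So $H(\emptyset)=R$, and $H(u)$ vanishes modulo dots if $u$ is reduced and not empty.
\item \textit{Section \ref{conclusion}}: for $u$ reduced, $H(uv)$ modulo the dots of $u$ is isomorphic to $\Hom(K_u\tw_v,R)$. The proof is by induction on $v$. Section \ref{elimination} gives the case $v=\emptyset$, and the case $u=\emptyset$ is the theorem.
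\end{itemize}

\section{Some relations in $\T$}\label{relations}

We use freely the interchange law $(\varphi\ot1)(1\ot\psi)=\varphi\ot\psi=(1\ot\psi)(\varphi\ot1)$.

\begin{lemma}
For each letter $s$ we have
\begin{gather}
(1\ot m)p=(m\ot1)p=1,\label{counit}\\
j(\epsilon\ot1)=j(1\ot\epsilon)=1,\label{unit}\\
p\epsilon=\alpha,\qquad jp=0,\label{needle}\\
(1\ot j)(p\ot1)=(j\ot1)(1\ot p)=pj,\label{frob}\\
1_{ss}=p(m\ot1)+qj\quad\text{for some }q:s\to ss,\label{square}\\
1_s\ot x_t=\mu_{st}\,\epsilon m+(P_s(x_t)-\mu_{st}x_s)\ot1_s\quad\text{for all }t\in\Ss.\label{force}
\end{gather}
\end{lemma}

\begin{proof}
Given 2, equation (\ref{counit}) restates 3 and 4. By 1 we have $j(\epsilon\ot1)=(m\ot1)p$, and by 2 we have $j(1\ot\epsilon)=(1\ot m)p$. This gives (\ref{unit}). Next, $p\epsilon=(1\ot j(1\ot\epsilon))\alpha=\alpha$, and $jp=j(j\alpha\ot1)=0$ by 5 and 6. By 5,
$$(1\ot j)(p\ot1)=(1\ot j)(1_{ss}\ot j)(\alpha\ot1_{ss})=pj.$$
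The other half of (\ref{frob}) is the mirror image of this, by 2.

For (\ref{square}), tensor relation 7 on the right with $1_s$ and precompose with $1\ot p$. By (\ref{counit}) and (\ref{frob}) we obtain the formula, with $q=(1_s\ot x\ot1_s-x\ot1_{ss})p$. For (\ref{force}), precompose \textbf{g} with $1\ot\epsilon$ and use (\ref{unit}).
\end{proof}

For distant words $y,z$, let $c_{y,z}:yz\to zy$ be the composite of crossings that takes each letter of $y$ once across each letter of $z$. By the interchange law, the order in which this is done does not matter. Thus
\begin{equation}\label{cc}
c_{yy',z}=(c_{y,z}\ot1)(1\ot c_{y',z}),\qquad c_{y,zz'}=(1\ot c_{y,z'})(c_{y,z}\ot1).
\end{equation}
By \textbf{a}, the inverse of $c_{y,z}$ is $c_{z,y}$.

\begin{lemma}\label{natural}
Let $\varphi:z\to z'$ be built from generators and identities whose letters are all distant from $y$. Then
$$c_{y,z'}(1_y\ot\varphi)=(\varphi\ot1_y)c_{y,z}\qquad\text{and}\qquad(1_y\ot\varphi)c_{z,y}=c_{z',y}(\varphi\ot1_y).$$
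\end{lemma}

\begin{proof}
The two equations are equivalent. By (\ref{cc}), it is enough to prove the first when $y$ is a letter and $\varphi$ is a generator. For $m$ and $f$ it is \textbf{b} and \textbf{e}. For $j$ and $\alpha$ it is \textbf{c} and \textbf{d}, after moving one crossing to the other side by \textbf{a}.
\end{proof}

In particular, dots pass through crossings. More precisely, let $\sigma:u\to u'$ be a composite of crossings, let $\delta'$ be a dot of $u'$, and let $\delta$ be the dot on the corresponding letter of $u$. Then
\begin{equation}\label{dots}
\delta'\sigma=\sigma'\delta,\qquad\text{where $\sigma'$ is a composite of crossings.}
\end{equation}

\section{Elimination of the $\alpha$'s}\label{elimination}

\begin{definition}
For a letter $s$ and a word $z$ distant from $s$, put
$$\pi_z=(1_s\ot c_{s,z})(p_s\ot1_z):sz\to szs.$$
This morphism doubles $s$ and takes the second copy across $z$; in particular $\pi_\emptyset=p_s$. A \emph{splitting} is a morphism of the form $1_u\ot\pi_z\ot1_v$.
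\end{definition}

\begin{lemma}\label{split}
Let $\pi:uszv\to uszsv$ be a splitting and $\gamma$ a step with source $uszsv$. Then $\gamma\pi$ is zero, or descending, or of the form $\pi'd$ with $\pi'$ a splitting and $d$ descending.
\end{lemma}

\begin{proof}
If $\gamma$ involves neither copy of $s$, it acts inside $u$, $v$ or $z$. Then $\gamma\pi=\pi'\gamma'$ with $\gamma'$ a step, by the interchange law for $u$ and $v$, and by lemma \ref{natural} for $z$.

Suppose that $\gamma$ involves one copy of $s$, either alone or with its neighbour in $u$ or $v$. There are six possibilities:
\begin{align*}
(m\ot1_{zs})\,\pi_z&=c_{s,z},\tag{L1}\\
(j\ot1_{zs})(1_s\ot\pi_z)&=\pi_z\,(j\ot1_z),\tag{L2}\\
(f_{rs}\ot1_{zs})(1_r\ot\pi_z)&=\pi_{rz}\,(f_{rs}\ot1_z),\tag{L3}\\
(1_{sz}\ot m)\,\pi_z&=1_{sz},\tag{R1}\\
(1_{sz}\ot j)(\pi_z\ot1_s)&=\pi_z\,(j\ot1_z)(1_s\ot c_{z,s}),\tag{R2}\\
(1_{sz}\ot f_{sr})(\pi_z\ot1_r)&=\pi_{zr}.\tag{R3}
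\end{align*}
Equations (L1), (L2) and (R3) follow at once from (\ref{counit}), (\ref{frob}) and (\ref{cc}) respectively. For the other three, lemma \ref{natural} applied to $p$, $m$ and $j$ gives
\begin{align*}
(f_{rs}\ot1_s)(1_r\ot p)&=\pi_rf_{rs},\\
(1_z\ot m)\,c_{s,z}&=m\ot1_z,\\
(1_z\ot j)(c_{s,z}\ot1_s)&=c_{s,z}\,(j\ot1_z)(1_s\ot c_{z,s}).
\end{align*}
Substitute these in the left hand sides of (L3), (R1) and (R2), and apply (\ref{cc}), (\ref{counit}) and (\ref{frob}) respectively.

Finally, suppose that $\gamma$ involves a copy of $s$ and its neighbour inside $szs$. If $z$ is empty, then $\gamma$ applies $j$ to the two copies, and $\gamma\pi=0$ by (\ref{needle}). Otherwise the neighbour is distant from $s$, and $\gamma$ is the inverse of the crossing on the left of (L3) or (R3). We conclude by moving the crossings in that equation to the other side.
\end{proof}

\begin{proposition}\label{elim}
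For every word $w$, the descending morphisms span the $\A$-module $\Hom_\T(w,\emptyset)$.
\end{proposition}

\begin{proof}
Let $N$ be the collection of all $\A$-linear combinations of descending morphisms with target $\emptyset$. It is stable under precomposition with steps. We claim that $dh\in N$ whenever $d:w\to\emptyset$ is descending and $h$ is a morphism with target $w$ of one of the following types:
\begin{center}
(i) a splitting,\qquad (ii) $1_u\ot\epsilon_s\ot1_v$,\qquad (iii) $1_u\ot x_t\ot1_v$.
\end{center}
We use induction on the number of steps of $d$. For types (i) and (ii) the word $w$ is not empty, so $d=d'\gamma$, where $\gamma$ is a step and the claim holds for $d'$.

\textit{Type (i).} Apply lemma \ref{split} to $\gamma h$, and then the claim for $d'$.

\textit{Type (ii).} If $\gamma$ does not involve the letter created by $\epsilon_s$, then $\gamma h=h'\gamma'$ with $h'$ of type (ii) and $\gamma'$ a step. Suppose that it does. If $\gamma$ is a dot, then $\gamma h$ is twice a morphism of type (iii). If $\gamma$ is given by $j$, then $\gamma h$ is an identity, by (\ref{unit}). If $\gamma$ is a crossing, then $\gamma h$ is of type (ii), by lemma \ref{natural}. In each case $d'\gamma h\in N$.

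\textit{Type (iii).} Use (\ref{force}) repeatedly to move $x_t$ to the left of $u$. This writes $h$ as a $k$-linear combination of morphisms $x_r\ot1_w$ and $h'\delta$, with $h'$ of type (ii) and $\delta$ a dot. We have $d(x_r\ot1_w)=x_rd=d\cdot x_r\in N$. We also have $dh'\delta\in N$, since type (ii) has just been treated for $d$.

This proves the claim. As $\alpha_s=p_s\epsilon_s$, it follows that $N$ is stable under precomposition with $1_u\ot\alpha_s\ot1_v$. Every morphism between words is a linear combination of composites of these morphisms and of steps. Since $1_\emptyset\in N$, every morphism from a word to $\emptyset$ is in $N$.
\end{proof}

\begin{corollary}\label{base}
We have $H(\emptyset)=R$. If $u$ is reduced and not empty, then $H(u)$ is spanned over $R$ by morphisms $\varphi\delta$ with $\delta$ a dot of $u$.
\end{corollary}

\begin{proof}
No step has source $\emptyset$, so $\End_\T(\emptyset)=\A$ and $H(\emptyset)=R$. A descending morphism $u\to\emptyset$ begins with some crossings, possibly none, followed by a step that shortens the word. After the crossings the word is still reduced, so it has no two equal adjacent letters. The next step is therefore a dot, and (\ref{dots}) moves it to the beginning.
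\end{proof}

\section{Conclusion of the proof of theorem \ref{main}}\label{conclusion}

\begin{definition}
For words $u,v$, let $Q(u,v)$ be the quotient of $H(uv)$ by the $R$-span of the morphisms $\varphi\,(\delta\ot1_v)$, where $\delta$ is a dot of $u$. Put
$$\widehat{Q}(u,v)=\Hom(K_u\tw_v,R).$$
Each $\widehat{\delta}$ vanishes on $K_u$. So applying $\mathfrak{F}$ and restricting to $K_u\tw_v$ defines an $R$-linear map
$$\rho_{u,v}:Q(u,v)\to\widehat{Q}(u,v).$$
\end{definition}

\begin{proposition}\label{strong}
The map $\rho_{u,v}$ is bijective for every reduced word $u$ and every word $v$.
\end{proposition}

\begin{proof}
We use induction on the length of $v$. By corollary \ref{base}, $\rho_{\emptyset,\emptyset}$ is the identity of $R$. If $u\neq\emptyset$, then $Q(u,\emptyset)=0$ by the same corollary, and $\widehat{Q}(u,\emptyset)=0$ by lemma \ref{K}(iii).

Assume the result for $v$ and all reduced words $u$. We prove it for $sv$.

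\medskip
\textit{Case 1: $us$ is reduced.} Consider the commutative diagram
$$\xymatrix{
 & Q(u,v)\ar[r]\ar[d]^{\rho_{u,v}} & Q(u,sv)\ar[r]\ar[d]^{\rho_{u,sv}} & Q(us,v)\ar[r]\ar[d]^{\rho_{us,v}} & 0\\
0\ar[r] & \widehat{Q}(u,v)\ar[r] & \widehat{Q}(u,sv)\ar[r] & \widehat{Q}(us,v) &
}$$
The first upper arrow is precomposition with $1_u\ot m_s\ot1_v$, which is well defined by the interchange law. The second is the quotient map. The upper row is exact because the dots of $us$ are those of $u$ together with $1_u\ot m_s$. The lower row is obtained by applying $\Hom(-,R)$ to the sequence of lemma \ref{K}(i), so it is exact too. The outer vertical maps are bijective by induction. By the snake lemma, so is $\rho_{u,sv}$.

\medskip
\textit{Case 2: $us$ is not reduced.} By section \ref{basic} there is a composite of crossings $\sigma:u\to ys$, with $ys$ reduced. By (\ref{dots}), applied to $\sigma$ and to its inverse, $\sigma$ identifies $Q(u,sv)$ with $Q(ys,sv)$ and $K_u$ with $K_{ys}$. These identifications are compatible with $\rho$, so we may assume that $u=ys$.

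Precomposition with $1_y\ot j_s\ot1_v$ gives a commutative square
$$\xymatrix{
Q(y,sv)\ar[r]\ar[d]_{\rho_{y,sv}} & Q(ys,sv)\ar[d]^{\rho_{ys,sv}}\\
\widehat{Q}(y,sv)\ar[r] & \widehat{Q}(ys,sv)
}$$
The left map is bijective by case 1, and the lower map is bijective by lemma \ref{K}(i) and (ii). Hence the upper map is injective. It is also surjective. Indeed, by (\ref{square}), every $\varphi\in H(yssv)$ satisfies
$$\varphi=\varphi\,(1_y\ot p\ot1_v)(1_y\ot m\ot1_{sv})+\varphi\,(1_y\ot q\ot1_v)(1_y\ot j\ot1_v),$$
and the first summand is zero in $Q(ys,sv)$. Thus three maps of the square are bijective, and so is $\rho_{ys,sv}$.
\end{proof}

The map $\rho_{\emptyset,w}$ is $\mathfrak{F}:H(w)\to\Hom(\tw_w,R)$. By section \ref{reduction}, its bijectivity proves theorem \ref{main}. \hfill$\Box$

\begin{remark}
No computation in $\T$ used relation \textbf{f}. The theorem therefore remains true if this relation is removed from the presentation.
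\end{remark}

\end{document}
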